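\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
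\newcommand{\Shi}{\operatorname{Shi}}
\newcommand{\quasi}{\operatorname{quasi}}

\begin{document}

\title[A Pollard theorem for Weyl arrangements]
{A Cauchy--Davenport--Pollard theorem for Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replace each hyperplane of a Weyl arrangement over $\Z/q\Z$ by a given number
of arbitrary translates. We prove that the extended Shi, Catalan and ideal-Shi
arrangements leave the fewest points uncovered, for every root system, when $q$
is a power of a prime above an explicit threshold. Type $A_2$ is the balanced
case of Pollard's addition theorem. The result follows from a general
principle: if a multiarrangement is free modulo $p$ with exponents $d_i$, then
each of its deformations modulo $q=p^e\ge\max d_i$ leaves at least
$\prod(q-d_i)$ points. A second method gives a determinantal lower bound that
needs neither freeness nor primality. It shows that the extended Shi
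arrangement is extremal among deformations by intervals for every modulus
above the same threshold. It also extends the Kneser and Riesz--Sobolev
inequalities on compact connected abelian groups to a bound for arbitrary
systems of linear forms, which is sharp for all root systems.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{Motivation.}
An integral arrangement can be reduced modulo a positive integer $q$. For large
$q$, the number of points that it leaves uncovered is its
\emph{characteristic quasi-polynomial} \cite{KTT08,KTT11}. This number is known
for several deformations of Weyl arrangements. Let $\Phi$ be an irreducible
root system of rank $\ell$, with Coxeter number $\h$ and exponents
$e_1,\dots,e_\ell$. The extended Shi arrangement forbids the values
$1-k,\dots,k$ to every positive root, and leaves $(q-k\h)^\ell$ points. The
extended Catalan arrangement also forbids $-k$, and leaves $\prod_i(q-k\h-e_i)$
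points when $q$ is prime to $\h$ \cite{At04,Y18}. Ashraf, Tran and Yoshinaga
\cite{ATY20} placed these formulas in a family indexed by the subsets of
$\Phi^+$ that are compatible with the Worpitzky partition. Such computations
proceed alcove by alcove, so they apply only when the forbidden values form
carefully positioned intervals.

Arbitrary sets of forbidden values are the subject of additive combinatorics.
In type $A_2$ one counts the pairs $(x,y)$ for which $x$, $y$ and $x+y$ avoid
three given sets of residues. Modulo a prime, the Cauchy--Davenport theorem
says when this count must be positive, and Pollard's theorem \cite{Po74} says
that suitable intervals minimize it. In type $A_\ell$, Karasev and Petrov
\cite{KP12} obtained a positivity statement from the Combinatorial
Nullstellensatz \cite{Al99} and Dyson's constant term identity.

\textbf{Objective.}
We want to know what distinguishes the Shi and Catalan arrangements among
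\emph{all} deformations of a Weyl arrangement. Algebraically, their cones are
free \cite{Y04}. We ask whether they are also extremal, that is, whether
Pollard's theorem holds for every root system, and whether freeness is the
reason. For one fixed integral deformation and primes tending to infinity, the
comparison follows from the inequality of Abe and Yoshinaga \cite{AY13} on the
second coefficient of the characteristic polynomial. That inequality gives no
information when the forbidden sets vary with $q$ or occupy a positive
proportion of the residues.

\textbf{Results.}
Our first main result (Theorem \ref{thm:main}) answers both questions. Let
$k\ge1$ and let $q$ be a power of a prime $p>k\h$. If each positive root has at
most $2k$ forbidden residues modulo $q$, then at least $(q-k\h)^\ell$ points
remain. If each has at most $2k+1$ and $q\ge(k+1)\h-1$, then at least
$\prod_i(q-k\h-e_i)$ points remain. We also determine the exact minimum for the
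intermediate multiplicities given by any ideal of $\Phi^+$. The lower bounds
come from an inequality valid for every free multiarrangement
(Theorem \ref{thm:free}). It shows that Terao's product of linear factors,
which counts the points outside a free arrangement, is a lower bound for all
arrangements with the same directions and multiplicities. One application is
that powers of cycles have the fewest independent sets of every size among
circulant graphs of given prime order and degree.

Our second main result (Theorems \ref{thm:det} and \ref{thm:compact}) concerns
arbitrary integral arrangements. It bounds the size of the complement from
below by the determinant of a weighted Laplacian. In the Weyl case, it shows
that the Shi arrangement is extremal among deformations by intervals of length
$2k$ for every $q>k\h$. On a compact connected abelian group it has the
following consequence. Suppose that the linear forms $\alpha_i$ in $\ell$
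variables must avoid sets of measure $\delta_i$, and that
$\sum_{i\in F}\delta_i\le t\rk F$ for every set $F$ of forms, where $t\le 1$.
Then the solutions have measure at least $(1-t)^\ell$. Every root system
attains this bound. The questions that we leave open are listed in
Remark \ref{rem:open}.

\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects what we need on deformations,
multiarrangements and the Worpitzky partition. Section \ref{sec:free} proves
the inequality for free multiarrangements. In Section \ref{sec:Weyl} we show
that the relevant Weyl multiarrangements remain free modulo $p$
(Proposition \ref{prop:modp}) and deduce the first main result.
Section \ref{sec:det}, which does not use freeness, proves the determinantal
bounds.

\section{Deformations, multiarrangements and root systems}
\label{sec:prelim}

Let $\Gamma\simeq\Z^\ell$ be a lattice and let
$\scL=(\alpha_1,\dots,\alpha_n)$ be a list of nonzero vectors in $\Gamma$.
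We write $\Z_q:=\Z/q\Z$ and $[a,b]:=\{a,a+1,\dots,b\}$.

\begin{definition}\label{def:deformation}
Let $G$ be an abelian group. A \emph{deformation} of $\scL$ over $G$ is a
family $S=(S_1,\dots,S_n)$ of subsets of $G$. Its \emph{complement} is
\[
\M(\scL,S;G):=\{x\in\Hom(\Gamma,G)\mid x(\alpha_i)\notin S_i
\text{ for all } i\}.
\]
If $G$ is finite, the \emph{multiplicity} of $S$ is $(\#S_1,\dots,\#S_n)$.
\end{definition}

When $G=\Z_q$ and every $S_i$ is $\{0\}$, the size of the complement is the
characteristic quasi-polynomial $\chi^{\quasi}_\scL(q)$. It equals the value at
$q$ of the characteristic polynomial of the real arrangement, provided that $q$
is prime to the torsion of $\Gamma/\langle\scL'\rangle$ for every sublist
$\scL'$ \cite{KTT08}.

Let $p$ be a prime, $K:=\overline{\F}_p$ and $V_K:=\Hom(\Gamma,K)$. A basis of
$\Gamma$ gives coordinates $x_1,\dots,x_\ell$ on $V_K$, and we put
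$R:=K[x_1,\dots,x_\ell]$. Suppose that the $\alpha_i$ are nonzero and pairwise
non-proportional as linear forms on $V_K$. For $m\in\Z_{\ge0}^n$, set
\[
\Pi_m:=\prod_i\alpha_i^{m_i},\qquad
D(\scL,m):=\{\theta\in\operatorname{Der}_K(R)\mid
\theta(\alpha_i)\in\alpha_i^{m_i}R\text{ for all } i\}.
\]
We call the multiarrangement $(\scL,m)$ \emph{free modulo $p$ with exponents
$d_1,\dots,d_\ell$} if $D(\scL,m)$ has an $R$-basis
$\theta_1,\dots,\theta_\ell$ such that the coefficients of $\theta_j$ are
homogeneous of degree $d_j$. This term always includes the assumption just
made on the $\alpha_i$.

\begin{theorem}[Saito--Ziegler criterion]\label{thm:Saito}
Elements $\theta_1,\dots,\theta_\ell$ of $D(\scL,m)$ form a basis if and only
if $\det(\theta_j(x_i))\in K^\times\,\Pi_m$.
\end{theorem}
\begin{proof}
See \cite{Z89}.
\end{proof}

Now let $\Phi$ be an irreducible crystallographic root system in a Euclidean
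space $V$ of dimension $\ell$, with positive system $\Phi^+$ and Weyl group
$W$ \cite{H90}. We order the exponents so that $e_\ell=\h-1$; the others lie in
$[1,\h-2]$. Recall that $\#W=\prod(e_i+1)$ and $2\,\#\Phi^+=\ell\h$. For lists
of roots, $\Gamma$ is always the root lattice. Its dual $Z$ is the coweight
lattice, so that $\Hom(\Gamma,\Z_q)=Z/qZ$. An \emph{ideal} is a lower set
$\Psi$ of the root poset $\Phi^+$, and $\A_\Psi$ is the arrangement of
hyperplanes orthogonal to its roots.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item If $\Gamma'\subseteq\Gamma$ is generated by roots, then every prime
dividing the order of the torsion of $\Gamma/\Gamma'$ divides $\h$.
\item If $\Psi$ is an ideal, then $\A_\Psi$ is inductively free. Its exponents
$e_1(\Psi),\dots,e_\ell(\Psi)$ form the partition dual to the height
distribution of $\Psi$, padded with zeros.
\end{enumerate}
\end{theorem}
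\begin{proof}
By \cite{KTT10}, such a prime divides a coefficient of the highest root, and
the tables of highest roots give (i). For (ii), see \cite{ABCHT16,CRS19}.
\end{proof}

In particular, $e_i(\emptyset)=0$ and $e_i(\Phi^+)=e_i$. By Terao's
factorization theorem \cite[Theorem 4.137]{OT92}, every ideal satisfies
\begin{equation}\label{eq:ideal}
\chi^{\quasi}_\Psi(r)=\prod_{i=1}^\ell\bigl(r-e_i(\Psi)\bigr)
\qquad\text{if } r\ge1\text{ and }\gcd(r,\h)=1.
\end{equation}

Put $H_{\alpha,n}:=\{x\in V\mid(\alpha,x)=n\}$ for $\alpha\in\Phi$ and
$n\in\Z$. These hyperplanes cut $V$ into open simplices, the \emph{alcoves}.
An alcove has the form
\begin{equation}\label{eq:alcove}
A=\{x\in V\mid(\beta_i,x)>n_i\ \ (0\le i\le\ell)\},\qquad
\beta_i\in\Phi,\ n_i\in\Z .
\end{equation}
Its \emph{partial closure} $A^\diamondsuit$ is obtained by allowing equality
for those $i$ with $\beta_i\in-\Phi^+$.

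\begin{theorem}\label{thm:Worpitzky}
\begin{enumerate}[(i)]
\item \textup{(Worpitzky partition)} The sets $A^\diamondsuit$ partition $V$.
\item \textup{(Compatibility)} Let $\Psi$ be an ideal. If a point of
$A^\diamondsuit$ lies on some $H_{\alpha,n}$ with $\alpha\in\Psi$, then it lies
on a wall $H_{\beta_i,n_i}$ of $A$ with $\beta_i\in-\Psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
For alcoves in the fundamental parallelepiped of $Z$, see
\cite[Proposition 2.5]{Y18} and \cite[Theorem 4.16]{ATY20}. Both statements are
invariant under translation by $Z$.
\end{proof}

\section{Free multiarrangements and their deformations}
\label{sec:free}

Throughout this section, $q$ is a power of $p$ and
$B:=R/(x_1^q,\dots,x_\ell^q)$. We first bound the size of the complement by a
number that depends only on the multiplicity.

\begin{lemma}\label{lem:rank}
If $S$ is a deformation of $\scL$ over $\Z_q$ with multiplicity $m$, then
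\[
\#\M(\scL,S;\Z_q)\ge\dim_K(\Pi_mB).
\]
\end{lemma}
\begin{proof}
Let $\zeta\in\C$ be a primitive $q$-th root of unity. Consider multiplication
by
\[
F:=\prod_{i}\prod_{s\in S_i}(e^{\alpha_i}-\zeta^s)
\]
on the group ring $\Z[\zeta][\Gamma/q\Gamma]$. Over $\C$, it is diagonalized by
the characters $e^\gamma\mapsto\zeta^{x(\gamma)}$ with
$x\in\Hom(\Gamma,\Z_q)$. Its rank is therefore $\#\M(\scL,S;\Z_q)$.

As $q$ is a power of $p$, there is a ring homomorphism $\Z[\zeta]\to K$ with
$\zeta\mapsto1$. Applying it cannot increase the rank. Let
$\gamma_1,\dots,\gamma_\ell$ be the chosen basis of $\Gamma$. The substitution
$e^{\gamma_j}=1+x_j$ identifies $K[\Gamma/q\Gamma]$ with $B$. It turns
$e^\alpha-1$ into the linear form $\alpha$ plus terms of higher degree, and
hence turns $F$ into $\Pi_m$ plus terms of higher degree. Finally, the rank of
a filtered linear map is at least the rank of the associated graded map.
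\end{proof}

\begin{lemma}\label{lem:link}
If $(\scL,m)$ is free modulo $p$ with exponents $d_1,\dots,d_\ell<q$, then
\[
\dim_K(\Pi_mB)=\prod_{j=1}^\ell(q-d_j).
\]
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_\ell$ be a homogeneous basis, scaled so that
$\det(\theta_j(x_i))=\Pi_m$. For each $i$, some $\theta_j(\alpha_i)$ is
nonzero, so $m_i\le\max_j d_j<q$. The derivation
$\theta:=\sum_ix_i^q\,\partial/\partial x_i$ sends every linear form $\alpha$
with coefficients in $\F_p$ to $\alpha^q$. Thus $\theta\in D(\scL,m)$, and
\begin{equation}\label{eq:Frobenius}
x_i^q=\sum_jg_j\,\theta_j(x_i)\qquad(1\le i\le\ell)
\end{equation}
for homogeneous polynomials $g_j$ of degree $q-d_j>0$. By
\eqref{eq:Frobenius}, the origin is the only common zero of the $g_j$.
Therefore $C:=R/(g_1,\dots,g_\ell)$ is a complete intersection with
$\dim_KC=\prod(q-d_j)$.

By Cramer's rule, $\Pi_mg_j\in(x_1^q,\dots,x_\ell^q)$. Multiplication by
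$\Pi_m$ is thus a well-defined $R$-linear map $C\to B$ with image $\Pi_mB$. It
remains to show that this map is injective. We use the following standard fact
\cite[\S2.3]{BH98}: if $f_i=\sum_ra_{ir}x_r$ $(1\le i\le\ell)$ is a homogeneous
regular sequence in $R$, then the socle of $R/(f_1,\dots,f_\ell)$ is
one-dimensional and is spanned by $\det(a_{ir})$.

Write $g_j=\sum_rb_{jr}x_r$. Then $\det(b_{jr})$ spans the socle of $C$.
Substituting into \eqref{eq:Frobenius}, we see that $\Pi_m\det(b_{jr})$ spans
the socle of $B$. So the map $C\to B$ is nonzero on the socle. Every nonzero
submodule of $C$ contains the socle, and hence the kernel is zero.
\end{proof}

\begin{theorem}\label{thm:free}
Let $(\scL,m)$ be free modulo $p$ with exponents $d_1,\dots,d_\ell$, and let
$q\ge\max_jd_j$ be a power of $p$. Every deformation $S$ of $\scL$ over $\Z_q$
with multiplicity $m$ satisfies
\[
\#\M(\scL,S;\Z_q)\ge\prod_{j=1}^\ell(q-d_j).
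\]
\end{theorem}
\begin{proof}
The right-hand side vanishes if $q=\max_jd_j$. Otherwise, combine
Lemmas \ref{lem:rank} and \ref{lem:link}.
\end{proof}

\begin{corollary}\label{cor:extremal}
Let $\A$ be an affine arrangement in $\F_p^\ell$ whose cone is free with all
exponents at most $p$. Then $\A$ leaves the fewest points uncovered among all
arrangements that have the same number of hyperplanes as $\A$ in each
direction.
\end{corollary}
\begin{proof}
Let $1,d_1,\dots,d_\ell$ be the exponents of the cone. Its multirestriction to
the hyperplane at infinity records the directions of $\A$ with their
multiplicities, and is free with exponents $d_1,\dots,d_\ell$ \cite{Z89}. By
\cite[Theorems 2.69 and 4.137]{OT92}, $\A$ leaves exactly $\prod(p-d_j)$
points. Now apply Theorem \ref{thm:free}.
\end{proof}

\begin{remark}
For $q=p$, the implication that $\Pi_mB\neq0$ forces a nonempty complement is
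the Combinatorial Nullstellensatz \cite{Al99}. Reduction of roots of unity
modulo $p$ is a familiar way to reach prime powers; see, e.g., \cite{DKSS01}.
The derivation $\sum x_i^q\,\partial/\partial x_i$ was used by Yoshinaga
\cite{Y06} to detect the freeness of simple arrangements over finite fields.
\end{remark}

\section{Deformations of Weyl arrangements modulo prime powers}
\label{sec:Weyl}

Let $\Psi\subseteq\Phi^+$ be an ideal and let $k\ge0$ be an integer.

\begin{definition}\label{def:Shi}
Let $m^k_\Psi$ be the multiplicity on $\Phi^+$ that equals $2k+1$ on $\Psi$ and
$2k$ elsewhere. The \emph{ideal-Shi deformation} $\Shi^k_\Psi$ \cite{AT16} is
given by the residues of
\[
S_\alpha=[-k,k]\quad(\alpha\in\Psi),\qquad
S_\alpha=[1-k,k]\quad(\alpha\in\Phi^+\setminus\Psi).
\]
\end{definition}

The cases $\Psi=\emptyset$ and $\Psi=\Phi^+$ are the extended Shi and Catalan
arrangements. In characteristic zero, $(\Phi^+,m^k_\Psi)$ is free by the work
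of Terao \cite{Te02} and Yoshinaga \cite{Y02}. This implies freeness modulo all
but finitely many primes. We need every prime above $k\h$, so we carry out
Terao's construction in characteristic $p$ and compute the constant that
controls it.

Assume that $p>\h$. Then $p$ does not divide $\#W$, and the following facts
hold.
\begin{enumerate}[(a)]
\item By Theorem \ref{thm:known}(i), every set of roots has the same rank over
$K$ as over $\R$.
\item If short roots have squared length $2$, then the discriminant of $\Gamma$
involves only primes dividing $\#W$. Hence $V_K$ has a nondegenerate
$W$-invariant symmetric bilinear form.
\item $R^W=K[P_1,\dots,P_\ell]$ with $P_j$ homogeneous
\cite[Ch.~V, \S5]{Bou}. Taking invariants commutes with reduction modulo $p$,
so $\deg P_j=e_j+1$.
\item The Jacobian $\det(\partial P_j/\partial x_i)$ is a nonzero scalar
multiple of $\Pi:=\prod_{\alpha\in\Phi^+}\alpha$. Indeed, it is anti-invariant
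of degree $\#\Phi^+$, and it is nonzero because the extension
$K(V_K)/K(V_K)^W$ is separable.
\end{enumerate}

\begin{lemma}\label{lem:regular}
If $p>\h$, then there is $v\in V_K$ with $\Pi(v)\ne0$, $P_\ell(v)\ne0$ and
$P_j(v)=0$ for all $j<\ell$.
\end{lemma}
\begin{proof}
Let $c$ be a Coxeter element. Over $\C$, it has $e^{2\pi i/\h}$ as a simple
eigenvalue, and no root vanishes on a corresponding eigenvector
\cite[\S\S3.17--3.19]{H90}. Since $p\nmid\h$, the element $c$ also has an
eigenvector $v\in V_K$ whose eigenvalue has order $\h$. Invariance gives
$P_j(v)=0$ whenever $\deg P_j<\h$. The $P_j$ have no common zero other than
the origin, so $P_\ell(v)\neq0$.

Suppose that $v(\alpha)=0$ for a root $\alpha$, and let $\Gamma'$ be generated
by the $c$-orbit of $\alpha$. Then $v$ vanishes on $\Gamma'$. By
Theorem \ref{thm:known}(i), $v$ factors through the torsion-free quotient
$\Gamma''$ of $\Gamma/\Gamma'$. The characteristic polynomial of $c$ on
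$\Gamma''$ is a product of cyclotomic polynomials of orders dividing $\h$, and
it has a root of order $\h$ in $K$. It is therefore divisible by the $\h$-th
cyclotomic polynomial. So $\Hom(\Gamma'',\C)$ contains an eigenvector for
$e^{2\pi i/\h}$. This eigenvector vanishes on $\alpha$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:modp}
If $p>\max(\h,k\h)$, then $(\Phi^+,m^k_\Psi)$ is free modulo $p$ with exponents
$k\h+e_i(\Psi)$, $1\le i\le\ell$.
\end{proposition}
\begin{proof}
Inductive freeness depends only on the intersection lattice, and the addition
theorem holds over every field \cite[Theorem 4.51]{OT92}. So (a) and
Theorem \ref{thm:known}(ii) settle the case $k=0$. Let
$\eta_1,\dots,\eta_\ell$ be a homogeneous basis of $D(\Phi^+,m^0_\Psi)$, and
assume that $k\ge1$. We regard derivations as maps $V_K\to V_K$.

Extend $\nabla:=\partial/\partial P_\ell$ to a derivation of $K(V_K)$. It
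commutes with $W$ and lowers degrees by $\h$. By (d), each $\Pi\,\nabla x_i$ is
a polynomial. Let
\[
M:=\bigl(\partial(\nabla^kx_i)/\partial x_j\bigr)_{i,j}.
\]
As an endomorphism of $V_K$ with rational coefficients, $M$ does not depend on
the linear coordinates. It is homogeneous of degree $-k\h$ and is regular where
$\Pi\ne0$.

\emph{Step 1: the poles of $M$.}
Fix $\alpha\in\Phi^+$. Choose coordinates $\alpha,y_2,\dots,y_\ell$ such that
the reflection $s_\alpha$ fixes each $y_i$. Let $\scO$ be the localization of
$R$ at the prime $(\alpha)$. Its ring of $s_\alpha$-invariants $\scO_+$ is the
localization of $K[\alpha^2,y_2,\dots,y_\ell]$ at $(\alpha^2)$.

The function $\nabla y_i$ is $s_\alpha$-invariant and has at most a simple pole
along $\alpha=0$, so it lies in $\scO_+$. Also
$\nabla(\alpha^2)=2\alpha\nabla\alpha\in\scO_+$. Thus $\nabla$ preserves
$\scO_+$, and induction gives $\nabla^ky_i\in\scO_+$ and
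$\nabla^k\alpha\in\alpha^{1-2k}\scO_+$. Differentiating, we obtain
\begin{equation}\label{eq:local}
M=\diag(\alpha^{-2k},1,\dots,1)\,M_\alpha ,
\end{equation}
where $M_\alpha$ has entries in $\scO$ and is block diagonal modulo $\alpha$,
with blocks of sizes $1$ and $\ell-1$. Consequently $\Pi^{2k}\det M$ is a
polynomial. It is homogeneous of degree $2k\,\#\Phi^+-k\h\ell=0$, so it is a
constant.

\emph{Step 2: the constant is nonzero.}
The derivations $\partial/\partial P_j$ commute, so the chain rule gives
\begin{equation}\label{eq:chain}
M=\bigl(\nabla^k(\partial x_i/\partial P_j)\bigr)_{i,j}\cdot
\bigl(\partial P_j/\partial x_r\bigr)_{j,r}.
\end{equation}
Take $v$ from Lemma \ref{lem:regular}. At a point $tv$ with $t\neq0$, the
common kernel of $dP_1,\dots,dP_{\ell-1}$ is one-dimensional by (d). It
contains both $v$ and the vector $\nabla$. So $\nabla$ is tangent to the line
$Kv$. Since $\nabla P_\ell=1$, its restriction to this line is
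\[
\frac{t^{1-\h}}{\h\,P_\ell(v)}\,\frac{d}{dt}.
\]
By homogeneity, $\partial x_i/\partial P_j$ restricts to a scalar multiple of
$t^{-e_j}$. At $v$, the first factor in \eqref{eq:chain} is therefore the
matrix $(\partial x_i/\partial P_j)$ with its $j$-th column multiplied by
$\prod_{r=0}^{k-1}\bigl(-(e_j+r\h)/(\h P_\ell(v))\bigr)$. Hence
\[
\det M(v)=\prod_{j=1}^\ell\prod_{r=0}^{k-1}\frac{-(e_j+r\h)}{\h\,P_\ell(v)}.
\]
This is nonzero in $K$, because $0<e_j+r\h<k\h<p$.

\emph{Step 3: the basis.}
We now know that $\det M\in K^\times\Pi^{-2k}$. So $M^{-1}$ is regular where
$\Pi\neq0$, and each $M_\alpha$ is invertible over $\scO$. Let $*$ denote the
adjoint for the form in (b), and put $\Theta:=(M^*)^{-1}$. The blocks in
\eqref{eq:local} correspond to the two eigenspaces of $s_\alpha$, which are
orthogonal. Thus
\[
\Theta=\diag(\alpha^{2k},1,\dots,1)\,(M_\alpha^*)^{-1},
\]
where the second factor has entries in $\scO$ and is block diagonal modulo
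$\alpha$.

It follows that $\Theta$ has no poles. Its entries are thus polynomials of
degree $k\h$, and $\det\Theta\in K^\times\Pi^{2k}$. It also follows that, for
every polynomial vector field $\eta$, the $\alpha$-component of $\Theta\eta$ is
divisible by $\alpha^{2k}$. It is divisible by $\alpha^{2k+1}$ if $\alpha$
divides the $\alpha$-component of $\eta$. Hence
$\Theta\eta_1,\dots,\Theta\eta_\ell$ lie in $D(\Phi^+,m^k_\Psi)$. They form a
basis by Theorem \ref{thm:Saito}.
\end{proof}

Next we bound the complement of $\Shi^k_\Psi$ from above. For large $q$, its
size is computed in \cite[\S5]{ATY20}. We repeat the alcove argument in a form
that covers every $q>k\h$.

\begin{proposition}\label{prop:upper}
For every integer $q>k\h$,
\[
\#\M(\Phi^+,\Shi^k_\Psi;\Z_q)\le\chi^{\quasi}_\Psi(q-k\h).
\]
\end{proposition}
\begin{proof}
We may assume that $k\ge1$. For each alcove $A$ as in \eqref{eq:alcove}, there
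is a unique $\rho_A\in Z$ with $(\beta_i,\rho_A)=\h n_i+1$ for all $i$. For the
fundamental alcove $A^\circ$ it is the sum $\rho$ of the fundamental coweights,
and for $A=wA^\circ+z$ with $w\in W$, $z\in Z$ it is $w\rho+\h z$.

Let $x\in Z$ represent a point of the complement. Since $0\in S_\alpha$ for all
$\alpha$, we have $x\in qA$ for a unique alcove $A$. The integers
$t_i:=(\beta_i,x)-qn_i$ are positive. By Definition \ref{def:Shi}, they satisfy
$t_i\ge k$, and $t_i=k$ is possible only if $-\beta_i\in\Phi^+\setminus\Psi$.
The point $u:=x-k\rho_A\in Z$ satisfies
\[
(\beta_i,u)-(q-k\h)n_i=t_i-k .
\]
So $u/(q-k\h)$ lies in $A^\diamondsuit$, and lies on no wall with
$\beta_i\in-\Psi$. By Theorem \ref{thm:Worpitzky}(ii), $(\alpha,u)$ is nonzero
modulo $q-k\h$ for every $\alpha\in\Psi$.

By Theorem \ref{thm:Worpitzky}(i), $u$ determines $A$, and hence $x$. Replacing
$x$ by $x+qz$ with $z\in Z$ replaces $u$ by $u+(q-k\h)z$. Thus $x\mapsto u$
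induces an injection into the set counted by $\chi^{\quasi}_\Psi(q-k\h)$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $\Psi\subseteq\Phi^+$ be an ideal and let $k\ge0$. Let $q$ be a power of a
prime $p>\max(\h,k\h)$, with $q\ge k\h+\max_ie_i(\Psi)$. Let
$S_\alpha\subseteq\Z_q$ $(\alpha\in\Phi^+)$ be arbitrary sets with
$\#S_\alpha\le2k+1$ for $\alpha\in\Psi$ and $\#S_\alpha\le2k$ otherwise. Then
\[
\#\M(\Phi^+,S;\Z_q)\ \ge\ \prod_{i=1}^\ell\bigl(q-k\h-e_i(\Psi)\bigr).
\]
Equality holds for $S=\Shi^k_\Psi$.
\end{theorem}
\begin{proof}
Enlarging the sets can only shrink the complement, and $2k+1\le q$. So we may
assume that $S$ has multiplicity $m^k_\Psi$. The inequality follows from
Theorem \ref{thm:free} and Proposition \ref{prop:modp}. Since
$\gcd(q-k\h,\h)=1$, Proposition \ref{prop:upper} and \eqref{eq:ideal} give the
reverse inequality for $\Shi^k_\Psi$.
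\end{proof}

\begin{example}\label{ex:A}
Let $k\geq1$.
\begin{enumerate}[(a)]
\item Let $\Phi=A_2$ and $p>3k$. If $X,Y,U\subseteq\Z_p$ each have $p-2k$
elements, then at least $(p-3k)^2$ pairs in $X\times Y$ have their sum in $U$.
This is Pollard's bound \cite{Po74} for sets of these sizes.
\item Let $\Phi=A_{n-1}$ and $p>kn$. Suppose that $X_1,\dots,X_n\subseteq\Z_p$
satisfy $\#(X_i-X_j)\le2k$ for $i\ne j$. Then there are at least
$p(p-kn)^{n-1}$ tuples $(t_1,\dots,t_n)$ for which the sets $t_i+X_i$ are
pairwise disjoint. The existence of one such tuple is due to Karasev and Petrov
\cite{KP12}.
\item Let $\Phi=E_8$ and $p=31$. Forbid any two residues to each of the $120$
positive roots. Then some point of $\F_{31}^8$ avoids all $240$ hyperplanes.
For the Shi arrangement there is exactly one such point.
\item A condition on $p$ is necessary. For $\Phi=A_2$, $k=1$, $q=4$ and all
$S_\alpha=\{0,2\}$, the complement is empty, although $(q-k\h)^2=1$.
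\end{enumerate}
\end{example}

\begin{corollary}\label{cor:circulant}
Let $p$ be a prime, $k\ge1$ and $1\le n\le p/(k+1)$. Every Cayley graph of
$\Z_p$ of degree $2k$ has at least
\[
\frac{p}{p-kn}\binom{p-kn}{n}
\]
independent sets of size $n$. Equality holds for the $k$-th power of the
$p$-cycle.
\end{corollary}
\begin{proof}
Assume that $n\ge2$. Let $\Psi=\Phi^+$ be of type $A_{n-1}$, and let every
$S_\alpha$ be the connection set together with $0$. The complement consists of
the ordered independent $n$-sets up to translation. By Theorem \ref{thm:main},
it has at least $\prod_{i=1}^{n-1}(p-kn-i)$ elements, with equality for
$S_\alpha=[-k,k]$. Now multiply by $p/n!$.
\end{proof}

The $k$-th power of the cycle has no independent set larger than $p/(k+1)$, so
it is a minimizer for every $n$.

\section{Arbitrary moduli and compact groups}
\label{sec:det}

We return to an arbitrary list $\scL$, in which vectors may be repeated. Choose
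\emph{any} inner product on $V:=\Gamma\otimes\R$. Let $Z\subseteq V$ be the
lattice dual to $\Gamma$, and let $\pi_i$ be the orthogonal projection onto
$\R\alpha_i$.

\begin{definition}
The \emph{Laplacian} of $\scL$ with weights $w\in\R^n_{\ge0}$ is the
self-adjoint operator $L_w:=\sum_iw_i\pi_i$. We put
$v_i:=w_i\alpha_i/(\alpha_i,\alpha_i)$, so that
$L_wz=\sum_i(\alpha_i,z)v_i$.
\end{definition}

In Proposition \ref{prop:upper}, we closed the gaps left by the forbidden
values by translating pieces of alcoves. The next lemma opens such gaps, and
needs no alcoves. It rests on Bang's maximization argument \cite{Ban51}.

\begin{lemma}\label{lem:transport}
Let $w_i>0$ and $c_i\in\R$ for $1\le i\le n$. Let $q>0$ be such that $qI-L_w$
is positive definite. There is a Borel map $\nu\colon V\to\Z^n$ such that
$T(u):=u+\sum_i\nu_i(u)v_i$ induces an injection
\[
V/(qI-L_w)Z\longrightarrow V/qZ,
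\]
and such that $(\alpha_i,T(u))$ is at distance at least $w_i/2$ from $c_i+q\Z$
for all $u$ and $i$.
\end{lemma}
\begin{proof}
Put $\lambda_i:=w_i/(\alpha_i,\alpha_i)$. For $u\in V$ and $\nu\in\Z^n$, define
\[
E_u(\nu):=\frac12\Bigl|u+\sum_i\nu_iv_i\Bigr|^2
-\sum_i\lambda_i\Bigl(c_i\nu_i+\frac q2\,\nu_i(\nu_i-1)\Bigr).
\]
The map $J\colon\R^n\to V$, $y\mapsto\sum_i\sqrt{\lambda_i}\,y_i\alpha_i$,
satisfies $JJ^*=L_w$. Hence $\|J\|^2<q$, which means that
$|\sum_i\nu_iv_i|^2<q\sum_i\lambda_i\nu_i^2$ for real $\nu\ne0$. So the
quadratic part of $E_u$ is negative definite, and $E_u$ has a finite nonempty
set of maximizers in $\Z^n$. Let $\nu(u)$ be the lexicographically first one.
The differences $E_u(\nu)-E_u(\nu')$ are affine in $u$, so $\nu$ is a Borel
map.

Write $\nu=\nu(u)$ and $x=T(u)$. Changing $\nu_i$ by $\pm1$ does not increase
$E_u$. After division by $\lambda_i$, these two inequalities read
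\begin{equation}\label{eq:gap}
c_i+q(\nu_i-1)+\frac{w_i}2\ \le\ (\alpha_i,x)\ \le\ c_i+q\nu_i-\frac{w_i}2 .
\end{equation}
This proves the statement on distances. It also shows that $x$ determines
$\nu$, and hence $u$. So $T$ is injective on $V$.

Let $z\in Z$. Put $a_i:=(\alpha_i,z)\in\Z$ and $u':=u+(qI-L_w)z$. For every
$\nu\in\Z^n$,
\[
u'+\sum_i(\nu_i+a_i)v_i=u+\sum_i\nu_iv_i+qz .
\]
The terms of $E_{u'}(\nu+a)-E_u(\nu)$ that involve $\nu$ are
$q\sum_i\nu_i(v_i,z)$ and $-q\sum_i\lambda_i\nu_ia_i$, and they cancel. Thus
$\nu(u')=\nu(u)+a$ and $T(u')=T(u)+qz$. Together with the injectivity of $T$,
this gives the injection between the quotients.
\end{proof}

Our second main result has a discrete and a continuous form.

\begin{theorem}\label{thm:det}
Let $w_1,\dots,w_n$ be positive integers such that every $v_i$ lies in $Z$. Let
$q$ be any integer larger than all eigenvalues of $L_w$. If each $S_i$ is
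contained in a set of $w_i$ consecutive residues modulo $q$, then
\[
\#\M(\scL,S;\Z_q)\ge\det(qI-L_w).
\]
\end{theorem}
\begin{proof}
Suppose that $S_i$ is covered by the residues of $[b_i,b_i+w_i-1]$. Apply
Lemma \ref{lem:transport} with $c_i=b_i+(w_i-1)/2$. Since $v_i\in Z$, both
$L_w$ and $T$ map $Z$ into itself. So $T$ embeds $Z/(qI-L_w)Z$, which has
$\det(qI-L_w)$ elements, into the complement.
\end{proof}

\begin{corollary}\label{cor:Shi}
Let $k\ge1$ and let $q>k\h$ be any integer. If each $S_\alpha$
$(\alpha\in\Phi^+)$ is covered by $k$ pairs of consecutive residues modulo $q$,
then
\[
\#\M(\Phi^+,S;\Z_q)\ge(q-k\h)^\ell .
\]
Equality holds for the extended Shi arrangement. In particular, this
arrangement is a minimizer among all deformations by intervals of length $2k$,
in any positions.
\end{corollary}
\begin{proof}
List each positive root $k$ times, with weight $2$. The vectors $v_i$ are then
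coroots, so they lie in $Z$. The operator $\sum_{\alpha\in\Phi^+}2\pi_\alpha$
is self-adjoint, commutes with $W$ and has trace $\ell\h$, so it equals $\h I$.
Theorem \ref{thm:det} gives the inequality. Proposition \ref{prop:upper} with
$\Psi=\emptyset$ gives the equality.
\end{proof}

The same argument applies to every subset $\Psi\subseteq\Phi^+$, whether or not
it is free or compatible. For the subarrangement $\A_\Psi$, the bound is the
characteristic polynomial of $2k\sum_{\alpha\in\Psi}\pi_\alpha$ evaluated at
$q$.

Now let $G$ be a compact connected abelian group. We write $\mu$ for the Haar
probability measures on $G$ and on $\Hom(\Gamma,G)\simeq G^\ell$.

\begin{theorem}\label{thm:compact}
Let $S_i\subseteq G$ be measurable sets with $\mu(S_i)\le\delta_i$. If
$I-L_\delta$ is positive semidefinite, then
\[
\mu\bigl(\M(\scL,S;G)\bigr)\ge\det(I-L_\delta).
\]
\end{theorem}
\begin{proof}
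We may assume that $I-L_\delta$ is positive definite. The determinant is
monotone on positive definite operators, so we may also assume that
$\mu(S_i)=\delta_i$. As $G$ is divisible, each map $x\mapsto x(\alpha_i)$ is
surjective and so preserves Haar measure. Changing $S_i$ on a set of measure
$\varepsilon$ therefore changes the left-hand side by at most $\varepsilon$.
Hence it suffices to treat a class of sets that is dense in measure.

Let $G=\T:=\R/\Z$, so that $\Hom(\Gamma,G)=V/Z$. Suppose that each $S_i$ is a
finite disjoint union of open arcs. List $\alpha_i$ once for each arc, with the
length of the arc as its weight and the midpoint as its center. The Laplacian
of the new list is $L_\delta$. Apply Lemma \ref{lem:transport} with $q=1$. The
map $T$ is injective and is a translation on each of countably many Borel sets,
so it preserves volume. It embeds $V/(I-L_\delta)Z$ into the complement, which
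proves the inequality.

Let $G=\T^r$, and suppose that each $S_i$ is a finite union of boxes. Define
$\phi_N\colon\T\to\T^r$ by $\phi_N(t)=(t,Nt,\dots,N^{r-1}t)$. A nontrivial
character of $\T^r$ is trivial on the image of $\phi_N$ for only finitely many
$N$. So the images of Haar measure under $\phi_N$ and under
$\phi_N\times\dots\times\phi_N$ converge weakly to Haar measure on $G$ and on
$G^\ell$. The sets $S_i$ and $\M(\scL,S;G)$ have boundaries of measure zero.
Apply the case of the circle to the sets $\phi_N^{-1}(S_i)$, and let
$N\to\infty$.

A general $G$ is an inverse limit of tori. Preimages of measurable subsets of
these tori are dense in measure, so the previous case completes the proof.
\end{proof}

A good choice of inner product gives a bound that depends only on the matroid
of $\scL$.

\begin{corollary}\label{cor:matroid}
Let $0<t\le1$. Suppose that $\sum_{i\in F}\mu(S_i)\le t\rk\{\alpha_i\mid i\in
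F\}$ for every $F\subseteq[1,n]$. Then
\[
\mu\bigl(\M(\scL,S;G)\bigr)\ge(1-t)^\ell .
\]
\end{corollary}
\begin{proof}
Assume that $t<1$, and put $\delta_i:=\mu(S_i)$. After adding vectors with
empty forbidden sets, we may assume that $\scL$ spans $V$. By Edmonds' theorem
\cite{Ed70}, $\delta/t$ lies in the independence polytope of $\scL$, so it is
dominated by a point of the base polytope. Hence, for $0<\varepsilon<1-t$,
there is a point $b$ in the relative interior of the base polytope with
$\delta_i\le(t+\varepsilon)b_i$ for all $i$. For every such $b$ there is an
inner product with $\sum_ib_i\pi_i=I$ \cite{Bar98}. With this inner product,
the eigenvalues of $L_\delta$ are at most $t+\varepsilon$. Apply
Theorem \ref{thm:compact} and let $\varepsilon\to0$.
\end{proof}

\begin{example}
\begin{enumerate}[(a)]
\item Let $\scL=\Phi^+$ and $\mu(S_\alpha)\le\delta\le2/\h$. Then
$L_\delta=(\h\delta/2)I$, and the complement has measure at least
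$(1-\h\delta/2)^\ell$. This is attained by
$S_\alpha=(-\delta/2,\delta/2)\subseteq\T$, where the complement meets each
alcove in a copy of it scaled by $1-\h\delta/2$.
\item Let $r\ge2$ and $\alpha_i=(1,i)$ for $1\le i\le r$. Let $X\subseteq G$
have measure $1-\delta$, where $\delta\le2/r$. By Corollary \ref{cor:matroid},
the $r$-term arithmetic progressions contained in $X$ have measure at least
$(1-r\delta/2)^2$.
\end{enumerate}
\end{example}

\begin{remark}
For the three forms $x$, $y$, $x+y$, the positivity of the measure goes back to
Kneser \cite{Kn56}, and the sharp bound is the Riesz--Sobolev inequality for
compact connected abelian groups; see \cite{CI22}. For arcs of equal length and
forms in general position, the existence of an uncovered point is the covering
radius conjecture of Henze and Malikiosis \cite{HM17}, recently proved by Alon,
Buci\'c and Davies \cite{ABD26}. The use of Bang's argument after a suitable
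normalization appears in Ball's plank theorem \cite{Bal91}. Bakaev and
Polyanskii \cite{BP26} use Bang's argument to bound the volume of the part of a
convex body missed by finitely many planks. What Lemma \ref{lem:transport} adds
is the equivariance of $T$ with respect to two different lattices, which
produces the determinant and the count of lattice points.
\end{remark}

\begin{remark}\label{rem:open}
We leave three questions open.
\begin{enumerate}[(a)]
\item Does Theorem \ref{thm:main} hold for every $q\ge k\h+\max_ie_i(\Psi)$
whose prime factors all exceed $\max(\h,k\h)$?
\item Does its lower bound hold for deformations by intervals and every
$q\ge k\h+\max_ie_i(\Psi)$? Corollary \ref{cor:Shi} is the case
$\Psi=\emptyset$.
\item For lists of roots with weights $2$ and a prime modulus $p>\h$, does
Theorem \ref{thm:det} hold for arbitrary sets $S_i$ of two residues?
\end{enumerate}
\end{remark}

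\end{document}
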